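\documentclass[leqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{const}[prop]{Construction}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DOp}{\mathsf{D}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\galg}{\mathfrak{g}}
\newcommand{\halg}{\mathfrak{h}}
\newcommand{\aalg}{\mathfrak{a}}
\newcommand{\dgHOpc}{\mathit{dg}\mathcal{H}\mathit{opf}\mathcal{O}\mathit{p}^c}
\newcommand{\sSetOp}{\mathit{s}\mathcal{S}\mathit{et}\mathcal{O}\mathit{p}}
\newcommand{\TopOp}{\mathcal{T}\mathit{op}\mathcal{O}\mathit{p}}
\DeclareMathOperator{\Map}{\mathtt{Map}}
\DeclareMathOperator{\Mor}{\mathtt{Mor}}
\DeclareMathOperator{\Hom}{\mathtt{Hom}}
\DeclareMathOperator{\Aut}{\mathtt{Aut}}
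\DeclareMathOperator{\Der}{\mathtt{Der}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hair}{hair}
\DeclareMathOperator{\id}{id}

\title[Homotopy automorphisms of rational $E_n$-operads]{Inner Derivations of Graph Cooperads and Homotopy Automorphisms of the Rationalization of $E_n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fresse and Willwacher that identifies the simplicial monoid of homotopy automorphisms of the rationalized little $n$-discs operad, $n\geq 2$, with a simplicial group built from the Kontsevich graph complex. We filter the graph cooperad by the size of the internal part of a graph, and we prove that on each layer of positive size every derivation is inner up to homotopy. This statement comes from an explicit contraction of a free Poisson algebra. The theorem then follows by comparing two towers of Kan fibrations.
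\end{abstract}

\maketitle

\section*{Introduction}

Operads in simplicial sets are related to cooperads in dg commutative algebras (dg Hopf cooperads) by a Quillen adjunction
\[
G:\dgHOpc\rightleftarrows\sSetOp^{op}:\Omega^*_\sharp,
\]
due to Fresse \cite{Book,Extended}. The rationalization of the little $n$-discs operad is $\DOp_n^{\QQ}=LG\,\Omega^*_\sharp(\DOp_n)$, where $\Omega^*_\sharp$ is applied to a cofibrant simplicial model of $\DOp_n$.

Let $\GC_n^2$ be the Kontsevich dg Lie algebra of connected, one-vertex irreducible graphs with at least bivalent vertices. The degree zero cocycles of $\GC_n^2\hat\otimes\Omega^*(\Delta^\bullet)$ form a simplicial group $Z_\bullet(\GC_n^2)$ for the Baker--Campbell--Hausdorff product. A scalar $c\in\QQ^\times$ acts on it through multiplication by $c^w$ in loop order $w$. The purpose of this paper is to give a simpler proof of the following result.

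\begin{introthm}[Fresse--Willwacher \cite{FWAut}]\label{thm:main}
For every $n\geq 2$, we have weak equivalences of simplicial monoids
\[
\Aut^h_{\TopOp}(\DOp_n^{\QQ})\sim\Aut^h_{\dgHOpc}(\Omega^*_\sharp(\DOp_n))\sim\QQ^\times\ltimes Z_\bullet(\GC_n^2).
\]
\end{introthm}

The proof in \cite{FWAut} constructs a simplicial enrichment of $\dgHOpc$, establishes a pullback-corner property for it, and describes a mapping space by an $L_\infty$-algebra of biderivations into a $W$-construction. It then uses two computations with hairy graph complexes from \cite{AT,FW,FTW}, and a Goldman--Millson theorem for maps that only become quasi-isomorphisms on a later page of a spectral sequence. For $n=2$, the first equivalence is taken from \cite[\S III.5.3]{Book}.

We keep from \cite{FWAut} the idea of letting a group act on a graph model and studying an orbit map. We use none of the ingredients just listed. There are three changes.

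First, we let the group act on a simplicial operad, for which mapping spaces are already available.

Second, we drop all valence conditions and enlarge the graph complex by an acyclic ideal of inner derivations. We filter graphs by the number of vertices and edges of their internal part. The orbit map of the enlarged group is then an equivalence \emph{layer by layer}, and the elementary induction of Goldman--Millson \cite{GM} applies.

Third, the cohomology of a layer can be read off from a free unital Poisson algebra with a differential $D_0\pm\eta\cdot(-)$, where $\eta$ is an odd generator and $D_0$ is a derivation that sends generators to brackets. Differentiation with respect to $\eta$ contracts this complex. This one observation replaces both hairy graph computations.

The enlarged Lie algebra and its action come from the operadic twisting of Willwacher and Dolgushev--Willwacher \cite{Wil,DW}. The reduction to a Koszul complex follows ideas of Getzler--Jones \cite{GJ}, and such complexes are studied in \cite{AT,Wil,FW}. Our contraction is a relative of the cancellation caused by attaching a hair, found in \cite[Proposition 2.2.9]{FW} and \cite{KWZ}. The difference is that it works on the Koszul complex itself, before any passage to hairy graphs.

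We list the results that we quote in Section~\ref{sec:notation} and Section~\ref{sec:lie}. We define the graph objects and their filtration in Section~\ref{sec:graphs}. We describe the layers of the mapping space in Section~\ref{sec:maps} and compute their cohomology in Section~\ref{sec:computation}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}. Like \cite{FWAut}, we use the rational formality of $\DOp_n$. Its proof in \cite{FW} for $n\geq3$ involves hairy graphs, so we show in an appendix that it also follows from our computation.

\setcounter{section}{-1}
\section{Notation and conventions}\label{sec:notation}

We work over $\QQ$ with cohomological gradings, and we fix $n\geq2$. Operads have no term in arity zero, as in the main theorem of \cite{FWAut}. (See \cite{HKK} for the comparison with unitary operads.) We index operads and cooperads by finite sets. For a nonempty subset $S\subset I$, we write $I/S$ for the set obtained by collapsing $S$ to a point $*$, and $\Delta_S:C(I)\to C(I/S)\otimes C(S)$ for the composition coproduct of a cooperad.

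We write $\Map^h$ for the mapping spaces of the Dwyer--Kan localization, and $\Aut^h$ for the monoid of homotopy invertible endomorphisms. In a simplicial model category such as $\sSetOp$, this monoid can be computed on a cofibrant-fibrant model \cite[Proposition 4.8]{DK}. The categories $\TopOp$ and $\sSetOp$ are Quillen equivalent, and we work in the latter.

We write $\Omega=\Omega^*$ for piecewise polynomial forms. Recall that forms extend from simplicial subsets. We set $G(R)=\Mor(R,\Omega(\Delta^\bullet))$ for any $\mathbb Z$-graded dg commutative algebra $R$. A map $L\to G(R)$ is then the same as a morphism $R\to\Omega(L)$.

We use the following results.
\begin{enumerate}
\item[(R1)] The weak equivalences of $\dgHOpc$ are the quasi-isomorphisms, and its cofibrant objects are cofibrant algebras in each arity. For a cofibrant simplicial model $E$ of $\DOp_n$, the maps $\Omega^*_\sharp(E)(r)\to\Omega(E(r))$ are quasi-isomorphisms \cite{Extended}.

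\item[(R2)] The operad $H_*(\DOp_n)$ governs Poisson algebras with a bracket of degree $1-n$. The algebra $H^*(\DOp_n(r))$ has a basis formed by the products $a_2\cdots a_r$ with $a_j\in\{1,\omega_{1j},\dots,\omega_{j-1\,j}\}$, where $|\omega_{ij}|=n-1$ \cite{Cohen}.

\item[(R3)] The Poisson operad is Koszul and self-dual \cite{GJ}, \cite[\S13.3]{LV}. Explicitly, the cohomology $K$ of the cobar construction of $H^*(\DOp_n)$ is concentrated on binary trees. It is generated by the operations $b$ and $p$, of degrees $1$ and $n$, which correspond to $1,\omega_{12}\in H^*(\DOp_n(2))$. A $K$-algebra structure on $V$ is a Poisson structure on $V[-n]$, with bracket $b$ and product $p$.

\item[(R4)] The objects $\Omega^*_\sharp(\DOp_n)$ and $H^*(\DOp_n)$ are weakly equivalent in $\dgHOpc$. For $n=2$, this follows from the existence of rational associators \cite[\S II.14]{Book}. For $n\geq3$, see \cite{FW} or Appendix~\ref{sec:formality}.

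\item[(R5)] The space $\DOp_2(r)$ is the classifying space of the pure braid group, and its Sullivan rationalization is the classifying space of the Malcev completion of this group \cite[\S II.14]{Book}.
\end{enumerate}

Let $\mathfrak l$ be a complex of formal series of graphs. We write $\mathfrak l\hat\otimes\Omega(\Delta^m)$ for the series with coefficients in $\Omega(\Delta^m)$, and we set $Z_\bullet(\mathfrak l)=Z^0(\mathfrak l\hat\otimes\Omega(\Delta^\bullet))$. The next standard lemma gives $\pi_iZ_\bullet(\mathfrak l)=H^{-i}(\mathfrak l)$.

\begin{lemm}\label{lem:cocycles}
Let $V_\bullet$ be a simplicial cochain complex whose simplicial operators are quasi-isomorphisms. Assume that each $V^q_\bullet$ is a module over the simplicial ring $\Omega^0(\Delta^\bullet)$. Then $\pi_iZ^0(V_\bullet)\simeq H^{-i}(V_0)$ naturally, for $i\geq0$.
\end{lemm}

\begin{proof}
We have $1=0$ in $\pi_0\Omega^0(\Delta^\bullet)$, so $V^q_\bullet$ is contractible. The simplicial vector space $H^q$ is constant. The exact sequences $0\to Z^{q-1}\to V^{q-1}\to B^q\to0$ and $0\to B^q\to Z^q\to H^q\to0$ now give $\pi_0Z^q=H^q$, and $\pi_iZ^q=\pi_{i-1}Z^{q-1}$ for $i>0$.
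\end{proof}

\section{Graph complexes}\label{sec:graphs}

In this section, we recall the graph cooperad and its symmetries, in the version without valence conditions. We then introduce our filtration.

\subsection{The graph cooperad}

We consider finite graphs with external vertices labelled by a set $I$ and with unlabelled internal vertices. Tadpoles, multiple edges and all valences are allowed. An edge has degree $n-1$ and an internal vertex has degree $-n$. Reordering them produces the Koszul sign, and reversing an edge produces the sign $(-1)^n$. Let $A(I)$ be the span of these graphs, where a graph is set to zero if one of its components has no external vertex.

The collection $A$ is a $\mathbb Z$-graded dg Hopf cooperad \cite{Kon}, \cite[\S3]{Wil}, with the following operations.
\begin{itemize}
\item The product glues graphs along their external vertices.
\item We have $\Delta_S\Gamma=\sum\pm\Gamma/\Gamma'\otimes\Gamma'$. The sum runs over all subgraphs $\Gamma'$, not necessarily full, whose set of external vertices is $S$.
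\item We have $d\Gamma=\sum\pm\Gamma/e$. The sum runs over the edges $e$ that are not tadpoles, have an internal end, and have no univalent internal end.
\end{itemize}

The \emph{core} of a graph consists of its internal vertices and the edges between them. A \emph{hair} is an edge from an internal vertex to an external vertex. The algebra $A(I)$ is free on a graded vector space $M(I)$ spanned by graphs of two kinds: the single edges $\omega_{ij}$ between external vertices, where $i=j$ is allowed, and the graphs that consist of a connected core and at least one hair.

The \emph{weight} of a graph is its number of edges minus its number of internal vertices. It is non-negative and defines a grading of the dg Hopf cooperad $A$.

There is a morphism $A\to H^*(\DOp_n)$ which kills the graphs with a tadpole or an internal vertex and sends $\omega_{ij}$ to $\omega_{ij}$ for $i\neq j$. The next result is due to Kontsevich \cite{Kon} and Lambrechts--Voli\'c \cite{LaV}. Their induction takes a short form for our version of $A$.

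\begin{prop}\label{prop:model}
The morphism $A\to H^*(\DOp_n)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
For $\Gamma\in A(r)$, form $h\Gamma$ by turning the vertex $r$ into an internal vertex $v$ and joining $v$ to a new external vertex $r$. We put the new edge and $v$ first in the orientation. The contractions allowed in $\Gamma$ cancel in $dh\Gamma+hd\Gamma$. Two kinds of terms remain. The contraction of the new edge returns $\Gamma$, and occurs unless $r$ is isolated in $\Gamma$. An edge $e$ of $\Gamma$ from $r$ to another external vertex $j$ becomes contractible, and gives $\pm\omega_{jr}\cdot(\Gamma/e)$.

Hence $\rho=\id-dh-hd$ takes values in the subcomplex
\[
A(r-1)\otimes\langle1,\omega_{1r},\dots,\omega_{r-1\,r}\rangle,
\]
where $A(0)=\QQ$. On this subcomplex $\rho$ is the identity, since the two contractions of the path $r$--$v$--$j$ cancel. We conclude by induction and (R2).
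\end{proof}

\subsection{The dg Lie algebra of symmetries}\label{sec:lie}

Let $\galg$ be the dual of the span of all nonempty connected graphs with unlabelled vertices. A graph with $k$ vertices and $e$ edges contributes in degree $n(k-1)-(n-1)e$. The insertion of graphs into vertices makes $\galg$ a graded Lie algebra. Let $\aalg$ be the dual of $M(1)$. We regard its elements as linear forms on the bialgebra $A(1)$ that vanish on $1$ and on products of two or more generators. They form a Lie algebra for the commutator.

The elements $\gamma\in\galg$ and $x\in\aalg$ act on $A(I)$ by
\begin{equation}\label{eq:action}
\gamma\cdot\Gamma=\sum_{\gamma'}\pm\gamma(\gamma')\,\Gamma/\gamma',\qquad
x\cdot\Gamma=(x\otimes\id)\Delta_I\Gamma-\sum_{i\in I}(\id\otimes x)\Delta_{\{i\}}\Gamma,
\end{equation}
where $\gamma'$ runs over the connected subgraphs of the core of $\Gamma$. Both operators are derivations of the product. The second one is dual to an inner derivation of an operad.

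We use the following facts, which make up the construction of the graph operad by twisting \cite[Appendix I]{Wil}, \cite[\S3]{DW}. The formulas \eqref{eq:action} define an action by coderivations of the semidirect product
\[
\halg=\galg\ltimes\aalg,
\]
where $\galg$ acts on $\aalg$ by insertion into internal vertices. Let $\mu\in\galg$ be dual to the edge with two distinct ends, and let $\mu_1\in\aalg$ be dual to the internal vertex with a single hair. For the usual normalizations, we have $[\mu+\mu_1,\mu+\mu_1]=0$, and $\mu+\mu_1$ acts on $A$ as $d$. We equip $\halg$ with the differential $\delta=[\mu+\mu_1,-]$ and its quotient $\galg$ with $[\mu,-]$.

We define the weight on $\galg$ to be the loop order. An element of $\halg$ of weight $w$ lowers the weight on $A$ by $w$. We use a subscript $+$ for the parts of positive weight. Thus $\halg_+$ is pronilpotent and acts locally nilpotently on $A$.

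The dg Lie subalgebra $\GC_n^2\subset\galg_+$ is given by the graphs with at least bivalent vertices which stay connected, as topological spaces, when a vertex is removed. Let $\GC'\subset\GC_n^2$ be the subcomplex given by the polygons and by the graphs with at least trivalent vertices. We quote the standard fact that $\GC'\to\galg_+$ is a quasi-isomorphism: see \cite[Proposition 3.4]{Wil} for the valences and tadpoles, and \cite{CGV}, \cite[Appendix F]{Wil} for the cut vertices.

\begin{lemm}\label{lem:zigzag}
The weight preserving morphisms of dg Lie algebras $\halg_+\to\galg_+\leftarrow\GC_n^2$ are quasi-isomorphisms.
\end{lemm}

\begin{proof}
The differential of $A(r)$ lowers the number of internal vertices, so $A(r)$ is a cofibrant $\mathbb Z$-graded dg commutative algebra. The augmented algebra $A(1)$ is quasi-isomorphic to $\QQ$ by Proposition~\ref{prop:model}. Its complex of indecomposables is therefore acyclic, and so is the dual complex $\aalg$. This settles the first map.

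For the second map, we check that $\GC'\to\GC_n^2$ is a quasi-isomorphism, as in \cite[Proposition 3.4]{Wil}. The graphs of $\GC_n^2$ other than polygons are the subdivisions of its at least trivalent graphs. Filter them by the number of vertices of valence at least three. This filtration is finite in each loop order. In the associated graded, each edge contributes the complex of its subdivisions $\QQ\xrightarrow{0}\QQ\xrightarrow{\pm1}\QQ\xrightarrow{0}\cdots$, in which only the undivided edge survives.
\end{proof}

\subsection{The filtration by size}

The \emph{size} of a graph of $A$ is the number of vertices plus the number of edges of its core. For a graph of $\galg$, we count all vertices and edges. We write $M_s$, $\galg_s$, $\aalg_s$ for the parts of size $s$. Let $A_s\subset A$ be the subalgebra generated by $M_0,\dots,M_s$, so that $A_{-1}(I)=\QQ$. Let $F^s\subset\halg_+$ be the part of size at least $s$, and let $\gr_s\halg_+=F^s/F^{s+1}$.

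We have an injective, weight preserving map of degree one
\[
\hair:\galg_s\to\aalg_s.
\]
The form $\hair(\gamma)$ evaluates $\gamma$ on the core of a graph with exactly one hair, and vanishes on the other graphs.

\begin{lemm}\label{lem:size}
Let $s\geq0$. Put $A'=A_0$ if $s>0$, and $A'=A_{-1}$ if $s=0$.
\begin{enumerate}
\item[(a)] We have $dM_s\subset A_{s-1}$. For $a\in M_s$, the coproduct $\Delta_Sa$ is the sum of an element of $A_{s-1}\otimes A_{s-1}$ and of an element
\[
\Delta'_Sa\in(M_s\otimes A')\oplus(A'\otimes M_s).
\]
\item[(b)] The action of $\halg_+$ preserves $A_s$. The elements of $F^s$ kill $A_{s-1}$ and map $M_s$ into $A_{s-1}$.
\item[(c)] Each $F^s$ is a dg ideal, and $[F^2,F^s]\subset F^{s+1}$. The elements of $\halg_+$ of non-negative degree lie in $F^2$.
\item[(d)] The differential of $\gr_s\halg_+$ is $(\gamma,x)\mapsto(0,\pm\hair(\gamma))$.
\end{enumerate}
\end{lemm}

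\begin{proof}
An edge contraction lowers the size. In a term of $\Delta_Sa$, the sizes of the two factors add up to at most $s$. If $s>0$ and one factor has size $s$, then this factor is a generator that contains the whole core, and the other factor lies in $A_0$. If $s=0$, the single edge goes to one of the two factors. This proves (a).

An element of size $t$ in $\aalg$ lowers the size by at least $t$. An element of size $t$ in $\galg$ kills the generators of size less than $t$ and lowers the size of the others by $t-1$. In $\galg_+$ we have $t\geq2$, and (b) follows.

Take elements of sizes $s$ and $t$. If both lie in $\aalg$, their bracket has size at least $s+t$. Otherwise it has size $s+t-1$, and it vanishes if $s$ or $t$ is zero. The elements $\mu$ and $\mu_1$ have sizes $3$ and $1$. So the only part of $\delta$ that does not raise the size is the insertion of $\gamma\in\galg$ into $\mu_1$, which gives $\pm\hair(\gamma)$. This proves (d) and the first sentence of (c).

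Finally, the graphs of positive weight and size at most one are the tadpole $\omega_{11}$ and the internal vertex with $w+1\geq2$ hairs. The first has degree $1-n$ in $\aalg$. The second has degree $1-(n-1)w$, and vanishes by symmetry unless $n$ is odd. Hence these elements have negative degree.
\end{proof}

\section{Mapping spaces and complexes of derivations}\label{sec:maps}

In this section, we describe the maps from the little discs operad to the simplicial operad
\[
X=G(A)=\lim_sG(A_s)
\]
in terms of differential forms. We then state our main computation.

\subsection{The source and the target}

Let $E$ be a cofibrant simplicial model of $\DOp_n$, obtained by the small object argument with cells of arity at least two. Then $E(1)=*$, and $E$ is a free operad in each simplicial dimension.

For $S\subset I$ with $2\leq|S|<|I|$, the composition embeds the \emph{face} $E_S=E(I/S)\times E(S)$ into $E(I)$. By freeness, a family of faces has a nonempty intersection only if the sets $S$ correspond to the inner edges of a tree $T$. The intersection is then the product $E_T$ of the components of $E$ over the vertices of $T$. We write $\partial E(I)$ for the union of the faces.

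By Lemma~\ref{lem:size}(a), the algebra $A_s(I)$ is obtained from $A_{s-1}(I)$ by freely adding generators whose differentials lie in $A_{s-1}(I)$. Such an extension has the lifting property against the restriction of forms from a simplex to a horn, which is a surjective quasi-isomorphism. Hence the maps $G(A_s)\to G(A_{s-1})$ are fibrations of operads, and $X$ is fibrant.

\begin{prop}\label{prop:phi}
There is a morphism $\phi:E\to X$ which represents the rationalization map $\DOp_n\to\DOp_n^{\QQ}$. We can assume that the associated map $A(2)\to\Omega(E(2))$ induces the isomorphism of Proposition~\ref{prop:model} in cohomology.
\end{prop}

\begin{proof}
We truncate $A$, as in the appendix of \cite{FWAut}. Let $\tau$ be the left adjoint of the inclusion of non-negatively graded dg commutative algebras into $\mathbb Z$-graded ones. It is a left Quillen functor, it preserves tensor products, and $G\tau=G$. Thus $\tau A$ is a dg Hopf cooperad with cofibrant components. It is conilpotent, because each unary factor of a reduced coproduct uses an edge.

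A Sullivan model $\Lambda\to H^*(\DOp_n(r))$ lifts to a quasi-isomorphism $\Lambda\to A(r)$ of cofibrant algebras. So $\Lambda=\tau\Lambda\to\tau A(r)$ is a quasi-isomorphism, and therefore so is $\tau A\to H^*(\DOp_n)$.

Let $\tilde A\to\tau A$ be a cofibrant replacement in $\dgHOpc$. The object $\Omega^*_\sharp(E)$ is fibrant, so (R4) gives a weak equivalence $\tilde A\to\Omega^*_\sharp(E)$. Its adjoint $E\to G(\tilde A)$ is the rationalization map. By (R1), the map $X=G(\tau A)\to G(\tilde A)$ is a weak equivalence of fibrant operads, and we obtain $\phi$ by lifting up to homotopy. By (R1) again, $\phi$ induces an isomorphism $H(A)\to H^*(E)$. We normalize the image of $\omega_{12}$ by rescaling $A$ according to the weight.
\end{proof}

\subsection{The complexes of derivations}

Let $C$ be a graded cooperad and let $L$ be a simplicial set. A \emph{graded map} $\psi:C\to\Omega(E\times L)$ is an equivariant family of linear maps $C(I)\to\Omega(E(I)\times L)$ of degree zero, given by the counit in arity one, such that
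\[
\psi(a)|_{E_S\times L}=(\psi\boxtimes\psi)\Delta_Sa
\]
for every face. Here $\boxtimes$ denotes the product of the forms pulled back to $E_S\times L$. The $m$-simplices of the mapping space
\[
Y_s=\Map_{\sSetOp}(E,G(A_s))
\]
are the graded maps $A_s\to\Omega(E\times\Delta^m)$ that are multiplicative and commute with $d$. These spaces form a tower of Kan fibrations, with $Y_{-1}=*$ and with limit $Y=\Map_{\sSetOp}(E,X)$.

\begin{lemm}\label{lem:extension}
Let $C'\subset C$ be graded cooperads. A graded map on $C'$, together with an extension to $C$ in arities less than $r$, extends to a graded map on $C$.
\end{lemm}

\begin{proof}
For $a\in C(r)$, the restrictions of $\psi(a)$ to the faces are prescribed. They agree on intersections by coassociativity, and so define a form on $\partial E(r)\times L$. We extend these forms to $E(r)\times L$, linearly and equivariantly, for $a$ in a $\Sigma_r$-stable complement of $C'(r)$. We continue by induction on $r$.
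\end{proof}

\begin{const}
Let $\Der_s(L)$ be the complex of the equivariant families $f:M_s(I)\to\Omega(E(I)\times L)$, $|I|\geq2$, of any degree, such that
\begin{equation}\label{eq:der}
f(a)|_{E_S\times L}=(f\boxtimes\phi+\phi\boxtimes f)\Delta'_Sa
\end{equation}
for every face. The differential is $f\mapsto d\circ f$. We set $\Der_s=\Der_s(*)$. This complex only depends on the restriction of $\phi$ to $A'$, which takes its values in closed forms.
\end{const}

By Lemma~\ref{lem:size}(a), the multiplicative graded maps on $A_s$ that agree with $\phi$ on $A_{s-1}$ are given on $M_s$ by $\phi+f$, with $f\in\Der_s(L)$ of degree zero. Such a map commutes with $d$ if and only if $df=0$. Therefore:
\begin{equation}\label{eq:fiber}
\text{the fiber of $Y_s\to Y_{s-1}$ over $\phi$ is }\phi+Z^0(\Der_s(\Delta^\bullet)).
\end{equation}

We give $\Der_s(L)$ the complete filtration by the lowest arity in which $f$ is nonzero. An element of degree $q$ is the same as an extension of $\phi$ to a graded map on the cooperad $A'\oplus M_s[-q]$ defined by $\Delta'$. By Lemma~\ref{lem:extension}, the graded pieces of the filtration are therefore the complexes of relative forms
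\begin{equation}\label{eq:graded}
\Hom_{\Sigma_r}\bigl(M_s(r),\Omega(E(r)\times L,\partial E(r)\times L)\bigr).
\end{equation}
In particular, $\Der_s\to\Der_s(\Delta^m)$ is a quasi-isomorphism, and Lemma~\ref{lem:cocycles} applies to $\Der_s(\Delta^\bullet)$.

For $\xi$ in $F^s$ or in $\aalg_s$, we set
\[
\theta(\xi)=\phi\circ\xi|_{M_s}.
\]
Since $\xi$ is a coderivation that kills $A_{s-1}$, this family satisfies \eqref{eq:der}. For $\xi\in F^s$, we have $d\theta(\xi)=\theta(\delta\xi)$, because $\xi$ kills $dM_s$. We thus get a chain map $\theta:\gr_s\halg_+\to\Der_s$. For $x\in\aalg_s$, we have $x\cdot M_s\subset A'$, and $\theta(x)$ is a cocycle.

\begin{prop}\label{prop:key}
For $s\geq1$, the following sequence is exact:
\[
0\to\galg_s\xrightarrow{\hair}\aalg_s\xrightarrow{\theta}H(\Der_s)\to0.
\]
For $s=0$, the map $\theta:\aalg_0\to H(\Der_0)$ is injective. A complement of its image is spanned by a class $\nu$ of degree zero, which in arity two sends $\omega_{12}$ to $\omega_{12}\in H^{n-1}(E(2))$ and the tadpoles to zero.
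\end{prop}

We prove this proposition in the next section. We use it in the following form.

\begin{cor}\label{cor:key}
For $s\geq1$, the map $\theta:H^i(\gr_s\halg_+)\to H^i(\Der_s)$ is injective for all $i$, and bijective for $i\leq1$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:size}(d), this map is the inclusion of the part of positive weight into $\aalg_s/\hair(\galg_s)$. A graph of weight zero with $k\geq1$ internal vertices has degree $k$ in $\aalg$. For $k=1$, we only get $\mu_1$, which lies in the image of $\hair$.
\end{proof}

\section{The cohomology of the complexes of derivations}\label{sec:computation}

The goal of this section is to prove Proposition~\ref{prop:key}. We first compute the cohomology of a Koszul complex, and we compare this complex with $\Der_s$ afterwards.

\subsection{The Koszul complex and its contraction}

Let $\kappa:A'(2)\to H^*(E(2))[-1]=K(2)$ be the map induced by $\phi$. It sends $1$ to $b$. When $s>0$, it sends $\omega_{12}$ to $p$ and all other monomials to zero. It defines a twisting morphism $A'\to K$. We consider the complex
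\[
\mathcal K_s=\prod_{r\geq1}\Hom_{\Sigma_r}(M_s(r),K(r)),\qquad
Df=[\kappa,f]=\kappa\star f-(-1)^{|f|}f\star\kappa,
\]
where $\star$ is the convolution product \cite[\S6.4]{LV} formed with $\Delta'$. The differential raises the arity by one. The term of arity one is $\aalg_s$, and by \eqref{eq:action} we have
\begin{equation}\label{eq:inner}
(Dx)(a)=\pm\kappa(x\cdot a)\qquad\text{for $x\in\aalg_s$ and $a\in M_s(2)$.}
\end{equation}

\begin{lemm}\label{lem:koszul}
For $s\geq1$, the cohomology of $\mathcal K_s$ is $\hair(\galg_s)$, in arity one. The cohomology of $\mathcal K_0$ is one-dimensional, and is represented in arity two by the map $\omega_{12}\mapsto p$, $\omega_{ii}\mapsto0$.
\end{lemm}

\begin{proof}
We first assume $s\geq1$.

\emph{The underlying graded vector space.} The complex splits according to the number $k$ of internal vertices, and we fix $k$. Let $W$ be the graded $\Sigma_k$-module spanned by the connected cores of size $s$ on the vertices $1,\dots,k$. Let $R$ be the free graded commutative algebra on generators $x_1,\dots,x_k$ of degree $n-1$. We record a hair from the internal vertex $v$ to the external vertex $i$ by the variable $x_v$ in the $i$th factor of $R^{\otimes r}$. Our summand of $M_s(r)$ is then
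\[
\bigl(W\otimes(R^{\otimes r}/\QQ1)\bigr)_{\Sigma_k}.
\]

Let $U$ be the graded dual coalgebra of $R$. We write $U=\QQ\zeta\oplus\bar U$, where $\zeta$ is the augmentation of $R$ and $\bar U$ consists of the forms that vanish on $1$. Let $\eta\in\bar U$ be the sum of the elements dual to $x_1,\dots,x_k$ in the monomial basis.

After identifying invariants with coinvariants, $\prod_{r\geq1}\Hom_{\Sigma_r}(R^{\otimes r},K(r))$ is the completed free $K$-algebra on $U$. By (R3), it becomes a completed free Poisson algebra after a shift by $n$. Let $P$ be this Poisson algebra with a unit adjoined, and let $P_+$ be the closed ideal generated by $\bar U$. Up to the shift, our summand of $\mathcal K_s$ is $\Hom_{\Sigma_k}(W,P_+)$.

\emph{The differential.} In the terms of $\Delta'$ that enter $f\star\kappa$, the core stays in the outer factor and two external vertices are merged. This multiplies two factors of $R^{\otimes r}$, and the inner graph is $1$. These terms of $D$ give the derivation that extends $u\mapsto-\frac12\sum b(u',u'')$, where $\sum u'\otimes u''$ is the coproduct of $u\in U$.

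In the terms that enter $\kappa\star f$, the core goes to the inner factor, together with all external vertices except one, say $j$. The hairs at $j$ become edges $\omega_{*j}$ of the outer graph. Any other hair left outside becomes a tadpole, which $\kappa$ kills. If $j$ carries no hair, we get $b(\zeta,f)$. If it carries one hair, we get $\pm p(\eta,f)$. If it carries more, we get zero.

Thus $D$ does not act on $W$, and on $P_+$ it is given by
\begin{equation}\label{eq:D}
D=D_0\pm\eta\cdot(-),\qquad D_0u=b(\zeta,u)-\tfrac12\textstyle\sum b(u',u'')\quad(u\in U),
\end{equation}
where $D_0$ is a Poisson derivation and $\eta$ has degree one in $P$. We have $D_0\zeta=\frac12b(\zeta,\zeta)$, and on $\bar U$ the map $D_0$ is the cobar differential of the reduced coproduct. Hence $D_0^2=0$ and $D_0\eta=0$. Since $\eta^2=0$, the formula \eqref{eq:D} defines a differential on the whole of $P$.

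\emph{The contraction.} Let $\partial$ be the Poisson derivation of $P$, of degree $-1$, such that $\partial u=u(x_1)\cdot1$ for $u\in U$. The derivation $[D_0,\partial]$ vanishes on the generators, because $D_0$ kills constants and all brackets with constants are zero. Since $\partial\eta=1$, we obtain
\[
D\partial+\partial D=\pm\id.
\]
So $P$ is acyclic.

The quotient $P/P_+$ is the completed free Poisson algebra on $\zeta$. It is the completed symmetric algebra on the acyclic complex $\langle\zeta,b(\zeta,\zeta)\rangle$, and its cohomology is $\QQ1$. Hence $H(P_+)$ is spanned by $D1=\pm\eta$. The cohomology of our summand is therefore $\Hom_{\Sigma_k}(W,\QQ\eta)$. This space consists of the forms $\hair(\gamma)$ such that $\gamma\in\galg_s$ has $k$ vertices.

\emph{The case $s=0$.} We now take $R=\QQ[\alpha,\beta]$, in degree zero, and we record $\omega_{ij}$ by putting $\alpha$ in the $i$th factor and $\beta$ in the $j$th factor. Up to a shift, $M_0(r)$ is the part of $R^{\otimes r}$ of bidegree $(1,1)$, modulo the exchange of $\alpha$ and $\beta$ with the sign $(-1)^n$. The above description of $D$ applies without the term $\eta$. So $\mathcal K_0$ consists of the invariants for this exchange in the part of bidegree $(1,1)$ of $(P,D_0)$.

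This Poisson algebra is the completed symmetric algebra on the free product of the dg Lie algebras generated by $\zeta$ and by $\bar U$. The first one is acyclic, and by the K\"unneth formula we can omit it. In bidegrees at most $(1,1)$, the second one has the basis $\alpha^*$, $\beta^*$, $(\alpha\beta)^*$, $b(\alpha^*,\beta^*)$, and $D_0(\alpha\beta)^*=-b(\alpha^*,\beta^*)$. The cohomology in bidegree $(1,1)$ is therefore spanned by $p(\alpha^*,\beta^*)$. This element is invariant, and is the map of the statement.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:key}}

We form the cobar construction of $\Omega(E)$, with forms on products in place of tensor products of forms:
\[
B(I)=\bigoplus_T\Omega(E_T)[-\#\text{vertices of }T],\qquad|I|\geq2.
\]
The sum runs over the trees with leaves $I$ whose vertices have at least two inputs. The differential is the de Rham differential plus the restrictions along the inclusions $E_T\subset E_{T/e}$, with the signs of the cobar construction. The grafting of trees and the product $\boxtimes$ make $B$ a dg operad. We use two properties of this operad.

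First, $B(I)$ is, up to a shift, the \v Cech complex of the family of faces of $E(I)$. By the Mayer--Vietoris property, the inclusion
\begin{equation}\label{eq:MV}
\Omega(E(I),\partial E(I))[-1]\to B(I)
\end{equation}
into the summand of the corolla is a quasi-isomorphism.

Second, the finite filtration of $B(I)$ by the number of vertices has the cobar construction of $H^*(E)$ as its first page. By (R3), the second page is concentrated on binary trees, which form the smallest term of the filtration. Hence $H(B)=K$ as an operad, in arities at least two.

Now regard $\phi|_{A'}$ as a map into the corollas of $B$. It is a twisting morphism: the Maurer--Cartan equation says that its values are closed and have the prescribed restrictions to the faces. We can therefore form the complex
\[
\mathcal B_s=\Bigl(\prod_{r\geq2}\Hom_{\Sigma_r}(M_s(r),B(r)),\ d_B+[\phi,-]\Bigr).
\]
If $f$ takes its values in corollas, the components of its differential on trees with two vertices are the differences of the two sides of \eqref{eq:der}. So $\Der_s[-1]$ is a subcomplex of $\mathcal B_s$. By \eqref{eq:graded} and \eqref{eq:MV}, the inclusion is a quasi-isomorphism on the graded pieces of the arity filtration.

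The first page of the arity spectral sequence of $\Der_s[-1]$ is thus that of $\mathcal B_s$, namely the part of $(\mathcal K_s,D)$ of arity at least two. By Lemma~\ref{lem:koszul}, the second page is concentrated in arity two. The filtration is complete, so the Eilenberg--Moore comparison theorem applies to a projection onto this column. We conclude that taking the cohomology class of the component of arity two defines an isomorphism
\[
H(\Der_s)[-1]\xrightarrow{\simeq}\{\text{cocycles of arity two in }\mathcal K_s\}.
\]
By \eqref{eq:inner}, this isomorphism sends $\theta(x)$ to $\pm Dx$ for $x\in\aalg_s$. The proposition now follows from Lemma~\ref{lem:koszul}.\qed

\section{Homotopy automorphism spaces and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

We let $c\in\QQ^\times$ act on the part of $A$ of weight $w$ by $c^{-w}$. Conjugation by $c$ then multiplies the part of $\halg$ of weight $w$ by $c^w$. An element $\xi\in Z_m(\halg_+)$ acts on $A\otimes\Omega(\Delta^m)$ by the $\Omega(\Delta^m)$-linear automorphism $e^\xi$. By precomposition, the simplicial group
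\[
\mathbb G=\QQ^\times\ltimes Z_\bullet(\halg_+)
\]
acts on the right on the operad $X$, and hence on $Y$. By Lemmas~\ref{lem:cocycles} and~\ref{lem:zigzag}, we have weak equivalences of simplicial groups
\begin{equation}\label{eq:groups}
\mathbb G\xrightarrow{\sim}\QQ^\times\ltimes Z_\bullet(\galg_+)\xleftarrow{\sim}\QQ^\times\ltimes Z_\bullet(\GC_n^2).
\end{equation}
We first compare $\mathbb G$ with $Y$, and then $Y$ with the endomorphisms of $X$.

\subsection{The orbit map}

For a vertex $\psi$ of $Y$ or of $Y_s$, $s\geq0$, define $\lambda(\psi)\in\QQ$ by $[\psi(\omega_{12})]=\lambda(\psi)\,\omega_{12}$ in $H^{n-1}(E(2))$. This function is constant on connected components.

\begin{prop}\label{prop:orbit}
The map $g\mapsto\phi\circ g$ is a weak equivalence from $\mathbb G$ onto the union of the components of $Y$ on which $\lambda\neq0$.
\end{prop}

\begin{proof}
The element $c\in\QQ^\times$ multiplies $\lambda$ by $c^{-1}$. So it suffices to compare $Z_\bullet(\halg_+)$ with the part of $Y$ where $\lambda=1$. Let $Y^1_s\subset Y_s$ be the part where $\lambda=1$, and let $N_s=Z_\bullet(\halg_+/F^{s+1})$. This group acts on $Y_s$ by Lemma~\ref{lem:size}(b).

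An $m$-simplex of $N_s$ is a chain map from a complex of graphs to $\Omega(\Delta^m)$. Inclusions of complexes have the lifting property against surjective quasi-isomorphisms, so the maps $N_s\to N_{s-1}$ are Kan fibrations. We prove by induction that the orbit map $N_s\to Y_s^1$ is a weak equivalence. The proposition follows by passing to the limits of the two towers.

For $s=0$, we have $N_0=Z_\bullet(\aalg_0)$ and $Y_0=Z^0(\Der_0(\Delta^\bullet))$, and the orbit map is $\xi\mapsto\phi+\theta(\xi)$. The space $\aalg_0$ is concentrated in degree $1-n<0$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:cocycles}, the function $\lambda$ identifies $\pi_0Y_0$ with $\QQ$, and $N_0\to Y_0^1$ is a weak equivalence.

Let $s\geq1$. It suffices to show that, for each vertex $g$ of $N_{s-1}$, the fiber of $N_s$ over $g$ maps by a weak equivalence to the fiber of $Y_s$ over $\phi\circ g$.

Suppose that the first fiber is nonempty. After translating by one of its vertices, we can assume $g=1$. For $\xi\in Z_\bullet(\gr_s\halg_+)$, we have $e^\xi=\id+\xi$ on $M_s$ by Lemma~\ref{lem:size}(b). In view of \eqref{eq:fiber}, the map of fibers is
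\[
\theta:Z_\bullet(\gr_s\halg_+)\to Z^0(\Der_s(\Delta^\bullet)).
\]
It is a weak equivalence by Corollary~\ref{cor:key} and Lemma~\ref{lem:cocycles}.

It remains to show that the first fiber is nonempty as soon as the second fiber has a vertex $\psi$. Represent $g$ by an element $\xi\in\halg_+$ of degree zero, so that $\delta\xi\in F^s$. The map $\psi e^{-\xi}$ is a multiplicative graded map that agrees with $\phi$ on $A_{s-1}$. It is therefore given on $M_s$ by $\phi+f$, for some $f\in\Der_s$. By Lemma~\ref{lem:size}(c), we have $[\xi,\delta\xi]\in F^{s+1}$, and hence $e^\xi de^{-\xi}=d-\delta\xi$ on $A_s$. For $a\in M_s$, we obtain
\[
d(\phi+f)(a)=\psi e^{-\xi}(d-\delta\xi)(a)=\phi(da)-\theta(\delta\xi)(a).
\]
Thus $\theta(\delta\xi)=-df$. Since $\theta$ is injective in cohomology, there is an element $\xi'\in F^s$ such that $\delta(\xi-\xi')\in F^{s+1}$. Then $\xi-\xi'$ is a vertex of $N_s$ over $g$.
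\end{proof}

\subsection{The universal property of the rationalization}

\begin{lemm}\label{lem:restriction}
The map $\phi^*:\Map^h(X,X)\to\Map^h(E,X)$ is a weak equivalence for every $n\geq2$.
\end{lemm}

\begin{proof}
For an operad $O$, let $\mathbb FO$ be the free operad on its underlying sequence of simplicial sets. The operad $O$ is the homotopy colimit of its cotriple resolution $\mathbb F^{\bullet+1}O$. Hence $\Map^h(O,X)$ is the homotopy limit of a cosimplicial space with terms $\prod_r\Map(\mathbb F^qO(r),X(r))$. Each $\mathbb F^qO(r)$ is a disjoint union of finite products of spaces $O(j)$, indexed by a set that does not depend on $O$. So it suffices to show that
\begin{equation}\label{eq:spaces}
\Map\Bigl(\prod_iX(r_i),X(r)\Bigr)\to\Map\Bigl(\prod_iE(r_i),X(r)\Bigr)
\end{equation}
is a weak equivalence for every finite family $(r_i)$. For $n\geq3$, this is the universal property of the rationalization of simply connected spaces.

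Let $n=2$. The space of maps between the classifying spaces of two discrete groups is the nerve of the groupoid of homomorphisms and conjugations. By (R5), it suffices to prove the following claim. If $\pi$ is a group with generators $g_1,\dots,g_l$ and $N$ is a nilpotent uniquely divisible group, then every homomorphism $\pi\to N$ extends uniquely to a homomorphism of abstract groups $\hat\pi\to N$ on the Malcev completion. Indeed, $\pi_1X(r)$ is an inverse limit of such groups $N$.

The extension exists by the definition of $\hat\pi$. For uniqueness, let $\hat\pi=\hat\pi_1\supset\hat\pi_2\supset\cdots$ be the complete filtration of $\hat\pi$. Its graded Lie algebra is generated over $\QQ$ by the classes of the $g_i$. Every element of $\hat\pi_2$ is then a product of commutators $(g_1,a_1)\cdots(g_l,a_l)$. To see this, note that an expression which is valid modulo $\hat\pi_{j+1}$ can be corrected modulo $\hat\pi_{j+2}$ by multiplying the $a_i$ by elements of $\hat\pi_j$, and that these corrections converge.

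So $\hat\pi_2$ is the abstract commutator subgroup. The rational powers of the $g_i$ therefore generate the abelianization of $\hat\pi$, and hence every nilpotent quotient of $\hat\pi$. Two extensions factor through a common nilpotent quotient, and they agree on these powers because roots are unique in $N$. They are therefore equal.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

The cofibrantly generated simplicial model category $\sSetOp$ has a simplicial cofibrant replacement functor, with a simplicial natural acyclic fibration $QX\to X$ \cite[Proposition 6.3]{RSS}. So $\mathbb G$ acts on the cofibrant-fibrant operad $QX$. Lift $\phi$ to a morphism $E\to QX$, and consider the maps
\[
\mathbb G^{op}\to\Map(QX,QX)\to\Map(E,X)=Y.
\]
The first is a morphism of simplicial monoids, the second is a weak equivalence by Lemma~\ref{lem:restriction}, and the composite is the orbit map. By Proposition~\ref{prop:orbit}, the first map is a weak equivalence onto the components where $\lambda\neq0$. These components are invertible, since $\mathbb G$ is a group. Conversely, a self-equivalence of $QX$ acts by a nonzero scalar on $H^{n-1}(X(2))=\QQ$, and so has $\lambda\neq0$. Since inversion identifies $\mathbb G^{op}$ with $\mathbb G$, Proposition~\ref{prop:phi} and \eqref{eq:groups} give
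\[
\Aut^h_{\TopOp}(\DOp_n^{\QQ})\sim\mathbb G\sim\QQ^\times\ltimes Z_\bullet(\GC_n^2).
\]

We now turn to dg Hopf cooperads. Let $\tilde A\xrightarrow{\sim}\Omega^*_\sharp(E)$ be as in the proof of Proposition~\ref{prop:phi}. A Quillen adjunction induces an adjunction of simplicial localizations \cite{DK,MG}. Hence the composite
\[
\Map^h(\tilde A,\tilde A)\xrightarrow{G}\Map^h(G\tilde A,G\tilde A)\to\Map^h(E,G\tilde A)\sim\Map^h(\tilde A,\Omega^*_\sharp(E))
\]
is homotopic to the composition with $\tilde A\to\Omega^*_\sharp(E)$, and is a weak equivalence. The second arrow is a weak equivalence by Lemma~\ref{lem:restriction}. So the first arrow, which is an anti-homomorphism of simplicial monoids, is a weak equivalence as well. On the invertible components, we obtain
\[
\Aut^h_{\dgHOpc}(\Omega^*_\sharp(\DOp_n))\sim\Aut^h_{\TopOp}(\DOp_n^{\QQ})^{op}\sim\mathbb G.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

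\appendix
\section{The rational formality for $n\geq3$}\label{sec:formality}

The purpose of this appendix is to deduce (R4) for $n\geq3$ from Proposition~\ref{prop:key}. The argument is not circular. The complex $\Der_0$ does not involve $\phi$. For $s\geq1$, the proof of the proposition only uses a vertex of $Y_0$ that induces the map $\kappa$ of Section~\ref{sec:computation}.

We borrow from \cite{FW} the use of a reflection. The model $E$ is functorial, so a hyperplane reflection acts on it, with the sign $-1$ on $H^{n-1}(E(2))$. We let the reflection act on $A$ and on $\halg$ as $-1\in\QQ^\times$. Each choice below is a solution of affine equations, and we make it invariant by averaging.

We construct an invariant element $z\in\halg_+$ of degree one and an invariant multiplicative graded map $\phi:A\to\Omega(E)$ such that
\[
\delta z+\tfrac12[z,z]=0\qquad\text{and}\qquad d\phi=\phi(d+z).
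\]
We start with $z=0$ and with the map on $A_0$ given by a cocycle in the class $\nu$.

Let $s\geq1$. Assume that $y=\delta z+\frac12[z,z]$ lies in $F^s$, and that $\phi$ is defined and satisfies the second equation on $A_{s-1}$. We have $z\in F^2$ by Lemma~\ref{lem:size}(c). So $d+z$ maps $M_s$ into $A_{s-1}$, and $[z,-]$ vanishes on $\gr_s\halg_+$. It follows that $\theta$ is still a chain map to which Corollary~\ref{cor:key} applies, and that $y$ is a cocycle of $\gr_s\halg_+$ by the Bianchi identity.

Extend $\phi$ to $A_{s-1}\oplus M_s$ by Lemma~\ref{lem:extension}, and then multiplicatively to $A_s$. The defect $f=(d\phi-\phi(d+z))|_{M_s}$ is an element of $\Der_s$ of degree one, and $df=-\theta(y)$. Since $\theta$ is injective on $H^2$, we can add an element of $F^s$ to $z$ so that $y\in F^{s+1}$. The defect is then a cocycle. Since $\theta$ is surjective on $H^1$, we have $f=\theta(z')+df'$, where $z'\in F^s$ represents a cocycle of $\gr_s\halg_+$. We replace $z$ by $z+z'$, and $\phi$ by $\phi-f'$ on $M_s$. The defect now vanishes, and the induction continues. The corrections of $z$ converge, because the filtration is complete.

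The Maurer--Cartan element $z$ lies in the part of $\halg_+$ of even weight. In weight $w\geq2$, the cohomology of $\halg_+$ is that of $\GC'$, by Section~\ref{sec:lie}. An at least trivalent graph of loop order $w$ has $k\leq2w-2$ vertices, so its degree $k-1-(n-1)w$ is negative for $n\geq3$. The part of even weight therefore has $H^1=0$. By induction on the weight, $z$ is gauge equivalent to zero: we have $d+z=e^\xi de^{-\xi}$ for some $\xi\in\halg_+$ of degree zero and even weight.

The map $\phi e^\xi:A\to\Omega(E)$ commutes with $d$ and agrees with $\phi$ on $\omega_{12}$. It induces an endomorphism of the cooperad $H^*(\DOp_n)$ that is the identity in arity two. This endomorphism is the identity, because the Poisson operad is generated in arity two. By (R1), the adjoint morphism $\tau A\to\Omega^*_\sharp(E)$ is a weak equivalence. The weak equivalence $\tau A\to H^*(\DOp_n)$ in the proof of Proposition~\ref{prop:phi} does not depend on (R4), and so (R4) follows.\qed

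\end{document}
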